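# Sharp bounds on the random pointwise regularity of Gaussian fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a fixed point, the Hölder exponent of a Gaussian field on $\mathbb R^d$ is almost surely constant, but along a path it can be larger. We show that a gain $H$ occurs on a set of dimension at most $d-H$. One field attains this bound for all $H\in[0,d]$, in every open set. For Gaussian wavelet randomizations we find a smaller optimal bound, attained by randomizing a function of constant exponent. For fields with stationary increments the bound is $d-2H$, and it is optimal for $H\le\min(1,d/2)$.

## 1. Introduction

The Hölder exponent $h_f(x)$ of a continuous function $f$ is the supremum of the $s\ge0$ such that $|f(y)-P(y)|=O(|y-x|^s)$ as $y\to x$, for some polynomial $P$. All Gaussian fields below are real, centered and continuous.

For fixed $x$, the variable $h_X(x)$ is almost surely equal to a constant $\tilde h(x)$. This is known for nowhere differentiable fields [3], and §3.1 covers the general case. Define the *gain*
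$$\Delta(x)=h_X(x)-\tilde h(x),$$
with $\Delta(x)=0$ if both terms are infinite.

We write $\dim$ for Hausdorff dimension, with $\dim\emptyset=-\infty$. Thus a negative upper bound means that a set is empty, and a set of dimension $0$ is nonempty.

### Previous results

Ayache [1] constructed Gaussian processes for which $\{\Delta>0\}$ has positive dimension with positive probability. In [2] he proved that stationary Gaussian fields have constant exponent under conditions on the spectral density. Zhao [9, Theorem 20.4] answered questions from [2] by constructing stationary Gaussian processes on $\mathbb R$ with multifractal paths.

Esser, Jaffard and Vedel [4] ask how much $h_X$ and $\tilde h$ can differ. They study the *Gaussian wavelet randomization* $X_f$ of a uniformly Hölder function $f$, obtained by multiplying its wavelet coefficients by independent standard Gaussians. In this class $\tilde h=h_f$. For $d=1$, their bound independent of $f$ is
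$$\dim\{h_f\le h_1,\ h_{X_f}\ge h_2\}\le 1-(h_2-h_1).$$
Their main theorem gives an $f$ with $\dim\{\Delta>0\}=1$ almost surely. In their examples $\dim\{\Delta=H\}=1-cH$ on an interval, with $c>1$. The function $f$ is already multifractal, and $X_f$ has the same multifractal spectrum as $f$.

### New results

Let $d\ge1$ be arbitrary.

**Theorem A (all Gaussian fields).**

1. For every Gaussian field on $\mathbb R^d$, almost surely, $\Delta\ge0$ everywhere and
$$\dim\{\Delta\ge H\}\le d-H\qquad\text{for all }H>0.$$
2. For every $\alpha>0$ there is a Gaussian field with $\tilde h\equiv\alpha$ such that, almost surely, for all $H\in[0,d]$ and all nonempty open sets $U$,
$$\dim\{x\in U:h_X(x)=\alpha+H\}=d-H.$$

**Theorem B (wavelet randomizations).** Use periodized Meyer wavelets on $\mathbb T^d$.

1. For every uniformly Hölder $f$, almost surely, for all $0<h_1<h_2<\infty$,
$$\dim\{h_f\le h_1,\ h_{X_f}\ge h_2\}\le d\,\frac{h_1}{h_2}-(h_2-h_1).$$
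2. For every $\alpha>0$ there is a deterministic uniformly Hölder $f$ with $h_f\equiv\alpha$ such that, almost surely, for all nonempty open $U$,
$$\dim\{x\in U:h_{X_f}(x)=h\}=\frac{d\alpha}{h}-(h-\alpha)\quad\text{for all }h\in\Big[\alpha,\tfrac{\alpha+\sqrt{\alpha^2+4d\alpha}}2\Big].$$

Theorem B(2) strengthens the main theorem of [4] within its own class. The exceptional set has full dimension in every open set. Moreover, randomization turns a monofractal function into a multifractal one with the largest possible spectrum. Theorem A solves the same extremal problem among all Gaussian fields. By B(1), no wavelet randomization has the properties in A(2).

**Theorem C (stationary fields).** Let $X$ be a Gaussian field on $\mathbb R^d$ with stationary increments.

1. Almost surely, $\dim\{\Delta\ge H\}\le d-2H-2(H-1)_+$ for all $H>0$.
2. There is a deterministic $H_0$ such that, almost surely, $\dim\{\Delta\ge H\}<d-2H$ for all $H\in(0,d/2]\setminus\{H_0\}$.
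3. If $d\ge2$ and the increments are isotropic, then almost surely $\Delta\equiv0$.

Conversely:

4. For all $\alpha>0$ and $0<H\le\min(1,d/2)$, there is a stationary Gaussian field with $\tilde h\equiv\alpha$ such that, almost surely, $\dim\{x\in U:\Delta(x)=H\}=d-2H$ for all nonempty open $U$.

Thus C(1) is optimal for every $H$ when $d\le2$. For $d\ge3$ and $H>1$ we do not determine the optimal bound. The existence of multifractal stationary processes is due to [9], and some one-dimensional cases of C(4) may overlap with the examples there. The contribution of Theorem C is the universal restrictions (1)–(3), together with sharpness for every $\alpha$ in the stated range.

The use of lacunary scales and small Gaussian multipliers comes from [4]. Gaining regularity where an auxiliary Gaussian process vanishes goes back to [1]. Frequency localization is used in [2], and bandwidth is the parameter in [9]. Section 4 is in the spirit of Kahane's martingales [6] and the energy criterion of Persson and Reeve [8].

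## 2. Notation and standard tools

Let $I=[0,1)^d$ and let $\mathcal D_j$ be its dyadic cubes of side $2^{-j}$. Write $Q_j(x)$ for the one containing $x$, and $3Q$ for the concentric cube three times as wide as $Q$.

It suffices to work in $I$, since countably many translates cover $\mathbb R^d$. It also suffices to prove the upper bounds for rational parameters, since the sets are monotone and the bounds continuous in the parameters.

**Lemma 1.** Let $0<t\le1$, and let $\mathcal F_j\subset\mathcal D_{\lceil tj\rceil}$ be random families with $\mathbb E\,\#\mathcal F_j\le2^{(s+o(1))j}$. Almost surely, the set of points lying in $\bigcup_{Q\in\mathcal F_j}3Q$ for infinitely many $j$ has dimension at most $s/t$.

*Proof.* For $s'>s$, the sum $\sum_j2^{-s'j}\#\mathcal F_j$ has finite mean, so it is almost surely finite. If $s\ge0$, the set therefore has zero $s'/t$-dimensional measure. If $s<0$, take $s'=0$ to see that it is empty. ∎

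For wavelet series, cubes and distances are taken on the torus. The wavelets $\psi^{(i)}_Q$ have the $L^\infty$ normalization, and $\psi_Q=\psi_Q^{(1)}$. A series with coefficients $c_Q^{(i)}$ is *uniformly Hölder* if $|c_Q^{(i)}|\le C2^{-\varepsilon j}$ for $Q\in\mathcal D_j$, for some $\varepsilon>0$. For such a series, Jaffard's theorem [5] states that at every $x$,
$$h_f(x)=\liminf_{j\to\infty}\frac{-\log_2L_j(x)}j,\qquad L_j(x)=\sup_{i,\ k\ge j}\ \sup_{Q\in\mathcal D_k,\ Q\subset3Q_j(x)}|c_Q^{(i)}|.\tag{1}$$
Put $\rho(x,Q)=\operatorname{side}(Q)+\operatorname{dist}(x,Q)$. By (1),
$$\max_i|c^{(i)}_Q|\le\rho(x,Q)^s\text{ for all but finitely many }Q\quad\Longrightarrow\quad h_f(x)\ge s.\tag{2}$$

## 3. Upper bounds

### 3.1. Proof of Theorem A(1)

Fix an integer $N\ge1$ and put $S_Q=\inf_{\deg P\le N}\sup_{3Q}|X-P|$. Campanato's classical argument gives, for every $x$,
$$\min(h_X(x),N)=\min\Big(\liminf_j\frac{-\log_2S_{Q_j(x)}}j,\ N\Big).\tag{3}$$
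Indeed, "$\le$" is immediate. Conversely, suppose that $|X-P_j|\le C2^{-sj}$ on $3Q_j(x)$, where $\deg P_j\le N$ and $s\in(0,N)$ is not an integer. The coefficient of $(y-x)^k$ in $P_{j+1}-P_j$ is then $O(2^{(|k|-s)j})$. The coefficients with $|k|<s$ therefore converge and define a polynomial $P$. Summing geometric series gives $|P_j-P|=O(2^{-sj})$ on $3Q_j(x)$, so $h_X(x)\ge s$.

The variable $S_Q$ is a continuous seminorm of $X$ in the separable space $C(\overline{3Q})$. Hence $S_Q=\sup_i|G_i|$ for a countable centered Gaussian family. By Fernique's theorem, $m_Q=\mathbb ES_Q$ is finite. If $m_Q=0$, then $S_Q=0$ almost surely. Otherwise put $\sigma^2=\sup_i\mathbb EG_i^2$, so that $0<\sigma^2\le\frac\pi2m_Q^2$.

Gaussian concentration [7, Theorem 7.1] states that
$$\mathbb P(|S_Q-m_Q|\ge u)\le2e^{-u^2/2\sigma^2}.$$
Also $\mathbb P(S_Q\le u)\le\inf_i\mathbb P(|G_i|\le u)\le u/\sigma$. For $0<t\le1/2$ we obtain
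$$\mathbb P\big(S_Q>(1+j)m_Q\big)\le2e^{-j^2/\pi},\tag{4}$$
$$\mathbb P(S_Q<tm_Q)\le\min\Big(\frac{tm_Q}\sigma,\ 2e^{-m_Q^2/8\sigma^2}\Big)\le Ct\sqrt{\log(1/t)}.\tag{5}$$
For the last inequality, distinguish whether $m_Q/\sigma$ exceeds $\sqrt{8\log(1/t)}$.

For fixed $x$, Borel–Cantelli gives
$$j^{-2}m_{Q_j(x)}\le S_{Q_j(x)}\le(1+j)m_{Q_j(x)}$$
for large $j$, almost surely. As $N$ is arbitrary, $h_X(x)$ is almost surely a constant $\tilde h(x)$. Moreover, (3) holds at every $x$ with $(h_X,S)$ replaced by $(\tilde h,m)$.

By (4), almost surely $S_Q\le(1+j)m_Q$ for all large $j$ and *all* $Q\in\mathcal D_j$. Hence $h_X\ge\tilde h$ everywhere.

Now suppose that $\Delta(x)\ge H>H'>0$, and take $N>\tilde h(x)+H$. The two versions of (3) show that $S_{Q_j(x)}<2^{-H'j}m_{Q_j(x)}$ for infinitely many $j$. By (5), the expected number of cubes in $\mathcal D_j$ satisfying this inequality is at most $C\sqrt j\,2^{(d-H')j}$. Apply Lemma 1, take the union over $N$, and let $H'\uparrow H$. ∎

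### 3.2. Proof of Theorem B(1)

Almost surely $X_f$ is uniformly Hölder, so (1) applies to it. Fix $h_1<u<v<h_2$.

Call $Q\in\mathcal D_j$ *heavy* if some coefficient of $f$ indexed by a subcube of $Q$ has modulus greater than $2^{-uj}$. Choose one such coefficient and let $\zeta_Q$ be its Gaussian multiplier. For fixed $j$, these multipliers are independent.

Put $l=\lceil uj/v\rceil$. Call $R\in\mathcal D_l$ *crowded* if it contains at least $j^2$ heavy cubes of $\mathcal D_j$. The probability that some crowded cube has $|\zeta_Q|\le1$ for all its heavy cubes is at most $2^{dj}(0.7)^{j^2}$. So almost surely, for large $j$, every crowded cube contains a coefficient of $X_f$ of modulus greater than $2^{-uj}\ge2^{-vl}$.

Suppose that $h_f(x)<u$ and $h_{X_f}(x)>v$. By (1) for $f$, for infinitely many $j$ there is a heavy $Q\subset3Q_j(x)$. Its ancestor in $\mathcal D_l$ lies in $3Q_l(x)$. By (1) for $X_f$, if $j$ is large this ancestor is not crowded, and $|\zeta_Q|\le2^{-(v-u)j}$.

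The expected number of heavy cubes with these last two properties is at most $j^22^{dl}2^{-(v-u)j}$. Lemma 1 gives the bound $du/v-(v-u)$. Let $u\downarrow h_1$ and $v\uparrow h_2$. ∎

### 3.3. Proof of Theorem C(1)–(3)

Summing oscillations over unit cubes gives $\mathbb E\sup_{|y|\le R}|X(y)-X(0)|=O(R^d)$. Hence $X$ almost surely has polynomial growth.

Let $\mu$ be the spectral measure of $X$. It is symmetric and finite outside each neighbourhood of $0$. Writing $\hat\phi(\xi)=\int e^{i\xi\cdot y}\phi(y)\,dy$, we have
$$\mathbb E\Big[\int X\phi\ \overline{\int X\chi}\Big]=\int\hat\phi\,\overline{\hat\chi}\,d\mu$$
for Schwartz functions whose transforms vanish near $0$. Put
$$\alpha=\sup\Big\{s\ge0:\int_{|\xi|>1}|\xi|^{2s}d\mu<\infty\Big\}=\liminf_j\frac{-\log_2\mu\{2^j\le|\xi|\le2^{j+1}\}}{2j}.\tag{6}$$
Kolmogorov's criterion, applied to $X$ and its mean-square derivatives, gives $h_X\ge\alpha$ everywhere. We may assume $\alpha<\infty$. Let $E(H)=\{x\in I:h_X(x)\ge\alpha+H\}$.

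**Localization in frequency.** Cover $\{1\le|\xi|\le2\}$ by finitely many balls centered in it, of radius $\delta\le1/4$. For one of them, $B$, we have $\mu(2^jB)=2^{-2(\alpha+o(1))j}$ along an infinite set $J$. From now on $j\in J$.

Choose $\hat\phi\in C_c^\infty(2B)$ equal to $1$ on $B$, where $2B$ is the concentric double of $B$. Set
$$W_j(z)=\int X(z+2^{-j}y)\phi(y)\,dy,\qquad \sigma_j^2=\mathbb E|W_j(z)|^2=2^{-2(\alpha+o(1))j}.$$
Since $2B$ and $-2B$ are disjoint, $\mathbb E[W_j(z)W_j(z')]=0$. Thus $W_j$ is a circular complex Gaussian field. A nondegenerate circular Gaussian variable $\zeta$ satisfies
$$\mathbb P(|\zeta|\le r)\le r^2/\mathbb E|\zeta|^2.\tag{7}$$

Let $\bar\xi_j$ be the mean, and $b_j^2\le4^j$ the total variance, of the probability measure $\sigma_j^{-2}|\hat\phi(2^{-j}\xi)|^2d\mu(\xi)$. Shrinking $J$, assume that
$$-j^{-1}\log_2(2^{-j}b_j)\to\beta\in[0,\infty].$$
Put $V_j(z)=\sigma_j^{-1}e^{-i\bar\xi_j\cdot z}W_j(z)$. Then
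$$\mathbb E|V_j|^2=1,\qquad\mathbb E|\nabla V_j|^2=b_j^2,\qquad\mathbb E|\nabla^2V_j|^2\le4^jb_j^2.$$
Also $\mathbb E[\overline{V_j}\,\nabla V_j]=0$. By circularity, $V_j(z)$ and $\nabla V_j(z)$ are independent.

Let $x\in E(H)$ and $0<H'<H$. Choose $v\in(\alpha+H',\alpha+H)$. For some polynomial $P$, some $K$, and all $y$,
$$|X(y)-P(y)|\le C|y-x|^v(1+|y-x|)^K.$$
All moments of $\phi$ and $\nabla\phi$ vanish, so $|W_j|+2^{-j}|\nabla W_j|=O(2^{-vj})$ on $Q_j(x)$. Therefore, for large $j$,
$$|V_j|+2^{-j}|\nabla V_j|\le2^{-H'j}\quad\text{on }Q_j(x).\tag{8}$$

**Three estimates.** By (7) and (8), $\mathbb P(x\in E(H))=0$ for fixed $x$. Hence $\tilde h\equiv\alpha$. Testing (8) at one point of each cube and applying Lemma 1 gives
$$\dim E(H)\le d-2H.\tag{9}$$

Suppose that $H>\beta$. Some partial derivative of $V_j$ has variance at least $b_j^2/d$. By independence and (7), the inequality in (8) holds at a given point with probability at most $2^{-(4H'-2\beta+o(1))j}$. Hence
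$$\dim E(H)\le d-4H+2\beta<d-2H.\tag{10}$$

Suppose that $H<\beta$, and take any $t\in(0,1)$ with $t>1-\beta+H$. The Sobolev inequality on each cube of $\mathcal D_j$ gives
$$\mathbb E\sup_I|\nabla V_j|^p\le C_p2^{dj}b_j^p\qquad(p>d).$$
So almost surely, for every $\varepsilon>0$, $\sup_I|\nabla V_j|\le2^{\varepsilon j}b_j$ for large $j$. It follows that $V_j$ eventually oscillates by at most $2^{-Hj}$ on each cube of $\mathcal D_{\lceil tj\rceil}$.

For $x\in E(H)$, (8) then gives $|V_j|\le2^{1-H'j}$ at the center of $Q_{\lceil tj\rceil}(x)$. The expected number of such cubes is $O(2^{(dt-2H')j})$. Hence
$$\dim E(H)\le d-2H/t<d-2H.\tag{11}$$

**Conclusion.** If $\beta>1$, use (11) with $0<H<\beta-1$ and $t$ small. This gives $\Delta\equiv0$, and (1) and (2) are trivial. If $\beta\le1$, then (9) and (10) prove C(1), while (10) and (11) prove C(2) with $H_0=\beta$.

Finally, suppose that $d\ge2$ and $\mu$ is rotation invariant. Given $k$, choose $\delta$ so small that there are $k$ rotations $\phi_1,\dots,\phi_k$ of $\phi$ with the $2k$ sets $\pm\operatorname{supp}\hat\phi_i$ disjoint. The corresponding fields $V_j$ are independent, and each satisfies (8). Thus $\dim E(H)\le d-2kH$ for every $k$, which proves C(3). ∎

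## 4. A tool for lower bounds

Set
$$a_n=(2n)!,\qquad j_n=(2n+1)!,\qquad\eta_n=n^{-1/4},$$
and write $\mathcal E_s(w)=\iint w(x)w(y)|x-y|^{-s}\,dx\,dy$.

Let $s\ge0$. Call a sequence of Borel sets $A_n\subset I$ *$s$-rich* if there are numbers $s_n\ge0$ tending to $s$, and bounded functions $w_n\ge0$ vanishing off $A_n$, such that for all large $n$,
$$\int_Qw_n\ge|Q|\quad(Q\in\mathcal D_{a_n}),\qquad\mathcal E_{s_n}(w_n)\le2^{a_n/n}.\tag{12}$$
Let $A^*$ be the set of $x\in I$ that, for all large $n$, lie within $\sqrt d\,4^{-j_n}$ of a point of $A_n$.

**Lemma 2.** Let $(A_n)$ be $s$-rich, let $U\subset(0,1)^d$ be nonempty and open, and let $\mathcal N$ be a countable union of sets of dimension less than $s$. Then $\dim((A^*\cap U)\setminus\mathcal N)\ge s$.

*Proof.* Choose a large $n_0$ and $Q_0\in\mathcal D_{a_{n_0}}$ with $\overline{Q_0}\subset U$. Decreasing $w_n$ by a constant factor on each $Q\in\mathcal D_{a_n}$, we may assume that $\int_Qw_n=|Q|$. Let $v_n$ be obtained by averaging $w_n$ on each cube of $\mathcal D_{2j_n}$, and put
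$$F_n=|Q_0|^{-1}1_{Q_0}\,v_{n_0}\cdots v_n.$$
The function $F_n$ is constant on the cubes of $\mathcal D_{2j_n}$, and $2j_n\le a_{n+1}$. Consequently $\int_RF_m=\int_RF_n$ whenever $m\ge n$, $R\in\mathcal D_l$ and $l\le a_{n+1}$. In particular each $F_n$ is a probability density, so $F_n\le2^{2dj_n}$.

Let $\nu$ be a weak limit point of the measures $F_n\,dx$. Every cube of $\mathcal D_{2j_n}$ on which $v_n>0$ meets $A_n$. Hence $\operatorname{supp}\nu\subset A^*\cap U$.

For $m\ge n>n_0$ and $a_n\le l<a_{n+1}$,
$$\sum_{R\in\mathcal D_l}\Big(\int_RF_m\Big)^2\le2^{4dj_{n-1}}\sum_{R\in\mathcal D_l}\Big(\int_Rw_n\Big)^2\le2^{4dj_{n-1}}(\sqrt d\,2^{-l})^{s_n}2^{a_n/n}.$$
In the first step we replaced $v_n$ by $w_n$, using that dyadic averaging operators commute and contract $L^2$. Since $j_{n-1}=a_n/(2n)$, the right side is $2^{-(s-o(1))l}$.

Points at distance less than $2^{-l}$ lie in equal or adjacent cubes of $\mathcal D_l$. Passing to the limit on an open set, we get
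$$\nu\otimes\nu\{|x-y|<2^{-l}\}\le3^d\,2^{-(s-o(1))l}.$$
So $\nu$ has finite $t$-energy for all $0<t<s$, and therefore vanishes on sets of dimension less than $s$. Thus $(A^*\cap U)\setminus\mathcal N$ has full $\nu$-measure. It is nonempty and has dimension at least $s$. ∎

**Lemma 3.** Let $G_n\subset I$ be deterministic Borel sets and $B_n\subset I$ jointly measurable random sets. Suppose that $\kappa_n\to\kappa$ and that, for all large $n$:

- $0\le\kappa_n\le d-\eta_n$;
- $|G_n\cap Q|\ge2^{-dn-1}|Q|$ for all $Q\in\mathcal D_{a_n}$;
- $\mathbb P(x\in B_n)=p_n>0$ and $\mathbb P(x,y\in B_n)\le Cp_n^2|x-y|^{-\kappa_n}$ for $x,y\in G_n$;
- for $x,y\in G_n$ with $|x-y|>2^{-\eta_nj_n}$, the events $\{x\in B_n\}$ and $\{y\in B_n\}$ are independent.

Then almost surely $(B_n\cap G_n)$ is $(d-\kappa)$-rich.

*Proof.* Let $u_n=p_n^{-1}1_{B_n\cap G_n}$. For $Q\in\mathcal D_{a_n}$, the integral $\int_Qu_n$ has mean at least $2^{-dn-1}|Q|$. Its variance is at most
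$$C\int_{|z|\le2^{-\eta_nj_n}}|z|^{-\kappa_n}dz\le Cn\,2^{-\eta_n^2j_n}\le Cn\,2^{-2\sqrt n\,a_n}.$$
By Chebyshev's inequality, the probability that one of these integrals is below half its mean is at most $Cn\,2^{2dn+3da_n-2\sqrt n\,a_n}$. This is summable.

With $s_n=(1-1/n)(d-\kappa_n)$, we have $\mathbb E\,\mathcal E_{s_n}(u_n)\le Cn^2$. So almost surely $\mathcal E_{s_n}(u_n)\le n^4$ for large $n$. Hence $w_n=2^{dn+2}u_n$ eventually satisfies (12). ∎

## 5. Proofs of Theorems A(2) and B(2)

### 5.1. The common scheme

For Theorem A put $D(H)=d-H$. For Theorem B put $D(H)=\frac{d\alpha}{\alpha+H}-H$. In both cases $D$ is continuous and strictly decreasing on $[0,\infty)$, with $D(0)=d$. Let $H^*\le d$ be its zero.

Enumerate the rationals in $(0,H^*)$ and call them *types*. At stage $n$, call the cubes of $\mathcal D_{a_n+n}$ *patches*. Assign one of the first $n$ types to each patch, so that each of these types occurs in every cube of $\mathcal D_{a_n}$.

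For stage $n$ and type $q$, write
$$j=j_n,\qquad l=\Big\lceil\frac{\alpha j}{\alpha+q}\Big\rceil.$$
We use only stages $n\ge n_1$, with $n_1$ so large that $l\ge a_n+n$ for all types.

Let $G_n(q)$ consist of the points $z$ in patches of type $q$ such that
$$\operatorname{dist}(z,\partial Q_m(z))\ge j^{-2}2^{-m}\qquad(l\le m\le j).$$
This removes a fraction at most $2d/j$ of each patch. So, for fixed $q$, the sets $G_n(q)$ satisfy the density hypothesis of Lemma 3. If $n$ is large, $z\in G_n(q)$ and $|x-z|\le\sqrt d\,4^{-j}$, then
$$Q_m(x)=Q_m(z),\qquad\operatorname{dist}(x,\partial Q_m(x))\ge\tfrac12j^{-2}2^{-m}\qquad(l\le m\le j).\tag{13}$$

We will construct
$$X=\sum_{n\ge n_1}\ \sum_{Q\in\mathcal D_{j_n}}C_Q\psi_Q$$
and sets $A_n(q)\subset G_n(q)$ with the following almost sure properties.

- **(P1)** For large $n$, $|C_Q|\le j^22^{-\alpha j}$ for all $Q\in\mathcal D_j$.
- **(P2)** For every type $q$, the sequence $(A_n(q))_n$ is $D(q)$-rich.
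- **(P3)** Let $(q_n)$ be any sequence of types, let $A_n=A_n(q_n)$, and let $x\in A^*$. For large $n$, with $q=q_n$, every $Q\in\mathcal D_j$ inside $Q_l(x)$ satisfies
$$|C_Q|\le j^22^{-(\alpha+q)m},\tag{14}$$
where $m\in[l,j]$ is the largest integer with $Q\subset Q_m(x)$.

We first show that these properties suffice. Fix an outcome on which they hold, together with the upper bound
$$\dim\{h_X\ge\alpha+H\}\le D(H)\qquad(H>0).$$
This bound comes from A(1) or B(1), once we check that $\tilde h\equiv\alpha$ or $h_f\equiv\alpha$.

Let $H\in[0,H^*]$ be arbitrary, and choose types $r_k\to H$. If $k(n)\to\infty$ slowly enough, then by (P2) the sets $A_n=A_n(q_n)$, with $q_n=r_{k(n)}$, form a $D(H)$-rich sequence.

Let $x\in A^*$, let $n$ be large, and let $Q\in\mathcal D_j$. If $Q\not\subset Q_l(x)$, put $m=l-1$. Then (14) still holds, by (P1) and $(\alpha+q_n)(l-1)\le\alpha j$.

In every case $\rho(x,Q)\ge\frac14j^{-2}2^{-m}$. This is clear for $m=j$. For $m<j$ it follows from (13), because $Q$ is disjoint from $Q_{m+1}(x)$. Thus
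$$|C_Q|\le j^2\big(4j^2\rho(x,Q)\big)^{\alpha+q_n}.$$
Fix $0<s<\alpha+H$. The ratio $\theta_n=s/(\alpha+q_n)$ tends to a limit below $1$. Interpolating with (P1) gives, for large $n$,
$$|C_Q|\le j^2\big(4j^2\rho(x,Q)\big)^s\,2^{-(1-\theta_n)\alpha j}\le\rho(x,Q)^s.$$
By (2), $h_X\ge\alpha+H$ on $A^*$.

The set $\mathcal N=\bigcup_k\{h_X\ge\alpha+H+1/k\}$ is a countable union of sets of dimension less than $D(H)$. Lemma 2 and the upper bound now give
$$\dim\{x\in U:h_X(x)=\alpha+H\}=D(H).$$
The outcome was fixed before $H$ and $U$, so this holds for all of them simultaneously.

Below, $(g_R)$ are independent standard Gaussians indexed by dyadic cubes. Almost surely, for large $n$, $|g_R|\le j_n$ for all $R$ of generation at most $j_n$.

### 5.2. The field for Theorem A(2)

For $Q\in\mathcal D_j$ in a patch of type $q$, let $Q^{(k)}$ be its ancestor in $\mathcal D_k$, and define
$$C_Q=\sum_{k=l}^j2^{-(\alpha+q)k}g_{Q^{(k)}}.$$
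Then (P1) holds, and $X$ is a continuous periodic Gaussian field. The standard deviation of $C_Q$ is comparable to $2^{-\alpha j}$, uniformly in the type. For fixed $x$, almost surely $|C_{Q_j(x)}|\ge j^{-1}2^{-\alpha j}$ for large $n$, by Borel–Cantelli. So $\tilde h\equiv\alpha$ by (1).

Let $B_n(q)=\{z:|C_{Q_j(z)}|\le2^{-(\alpha+q)j}\}$ and $A_n(q)=B_n(q)\cap G_n(q)$. On $G_n(q)$ we have $p_n\asymp2^{-qj}$, and points in different cubes of $\mathcal D_l$ give independent events.

Let $y,z\in G_n(q)$ lie in the same cube of $\mathcal D_l$. Let $m\le j$ be maximal with $Q_m(y)=Q_m(z)$. If $m<j$, condition on all the Gaussians except $g_{Q_{m+1}(y)}$, which does not occur in $C_{Q_j(z)}$. This gives
$$\mathbb P\big(y\in B_n(q)\mid z\in B_n(q)\big)\le C2^{-(\alpha+q)(j-m)}\le Cp_n2^{qm}\le Cp_n|y-z|^{-q}.$$
The same bound is trivial for $m=j$. Lemma 3 with $\kappa_n=q$ proves (P2).

In the setting of (P3), (13) gives $|C_{Q_j(x)}|\le2^{-(\alpha+q)j}$. Moreover,
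$$|C_Q-C_{Q_j(x)}|\le2j\sum_{k>m}2^{-(\alpha+q)k}.$$
This proves (14), and hence Theorem A(2). ∎

### 5.3. The function for Theorem B(2)

At stage $n$, in every cube of $\mathcal D_l$ inside a patch of type $q$, *mark* one subcube from $\mathcal D_j$. For now, choose the marks uniformly at random, independently of each other and of $(g_R)$.

Call $Q\in\mathcal D_{j_n}$ *active* if it is marked, or if $n>n_1$ and its ancestor in $\mathcal D_{j_{n-1}}$ is not marked. Set
$$f=\sum_n\ \sum_{\text{active }Q\in\mathcal D_{j_n}}2^{-\alpha j_n}\psi_Q,$$
and let $X=X_f$, with multipliers $g_Q$. Then (P1) holds. For every $x$ and $n>n_1$, one of $Q_{j_{n-1}}(x)$ and $Q_{j_n}(x)$ is active. So $h_f\equiv\alpha$ by (1), whatever the marks are.

Let
$$B_n(q)=\{z:Q_j(z)\text{ is marked and }|g_{Q_j(z)}|\le2^{-qj}\},\qquad A_n(q)=B_n(q)\cap G_n(q).$$
On $G_n(q)$ we have $p_n\asymp2^{-d(j-l)-qj}\asymp2^{-\kappa j}$, where $\kappa=d-D(q)\in(0,d)$. For $y,z\in G_n(q)$, the events $\{y\in B_n(q)\}$ and $\{z\in B_n(q)\}$ are:

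- independent, if $Q_l(y)\ne Q_l(z)$;
- disjoint, if $Q_l(y)=Q_l(z)$ and $Q_j(y)\ne Q_j(z)$;
- equal, with probability $p_n\le Cp_n^2|y-z|^{-\kappa}$, if $Q_j(y)=Q_j(z)$.

Lemma 3 proves (P2). The event used in its proof is measurable. By Fubini's theorem we can therefore fix the marks so that (P2) holds for almost every $(g_R)$. The function $f$ is now deterministic.

In the setting of (P3), (13) shows that both $Q_{j_{n-1}}(x)$ and $Q_{j_n}(x)$ are marked for large $n$. Since $Q_l(x)\subset Q_{j_{n-1}}(x)$, the only active cube of $\mathcal D_j$ inside $Q_l(x)$ is $Q_j(x)$. Its coefficient in $X$ has modulus at most $2^{-(\alpha+q)j}$. This proves (14), and hence Theorem B(2). ∎

## 6. Proof of Theorem C(4)

**The field.** Put $\tau=\alpha+H$ and $\gamma=\min(1,\tau)$, so that $H\le\gamma$. Take an even, nonnegative $\chi\in C_c^\infty(B(0,1/2))$ with $\|\chi\|_2=1$, and let
$$K(u)=(\chi*\chi)(u)\,e^{-|u|^{2\gamma}}.$$
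This function is positive definite, takes values in $[0,1]$, and vanishes for $|u|\ge1$. It satisfies $1-K(u)\asymp|u|^{2\gamma}$ for $|u|\le1$.

Let $Z_n$ be independent complex fields whose real and imaginary parts are independent stationary Gaussian fields with covariance $K$. Their paths are locally $s$-Hölder for all $s<\gamma$, and smooth if $\gamma=1$.

For those $n$ with $\eta_n<H$, put
$$\lambda_n=2^{j_n},\qquad q_n=H-\eta_n,\qquad M_n=\lambda_n^{1-q_n/\gamma},\qquad Y_n(x)=Z_n(M_nx).$$
Note that $\lambda_n^{\eta_n}\le M_n\le\lambda_n$. Define
$$X(x)=\sum_n\lambda_n^{-\alpha}\operatorname{Re}\big(e^{i\lambda_nx_1}Y_n(x)\big).$$
This Gaussian field is stationary, with covariance $\sum_n\lambda_n^{-2\alpha}\cos(\lambda_nx_1)K(M_nx)$.

By Fernique's theorem, the Hölder norms of $Z_n$ just mentioned have all moments on a unit ball. Apply Markov's inequality on $O(\lambda_n^d)$ such balls, and then Borel–Cantelli. Almost surely, uniformly on $[-2,3]^d$,
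$$|Y_n|\le\lambda_n^{o(1)},\qquad|Y_n(y)-Y_n(x)|\le\lambda_n^{o(1)}(M_n|y-x|)^s\quad(0<s<\gamma).\tag{15}$$
If $\gamma=1$, also $|\partial^kY_n|\le\lambda_n^{o(1)}M_n^{|k|}$ for every multi-index $k$. In particular $X$ is continuous.

**Freezing the envelopes.** Fix $x\in I$ and write $X=T+\sum_nR_n$, where
$$T(y)=\sum_n\lambda_n^{-\alpha}\operatorname{Re}\big(e^{i\lambda_ny_1}Y_n(x)\big),\qquad R_n(y)=\lambda_n^{-\alpha}\operatorname{Re}\big(e^{i\lambda_ny_1}(Y_n(y)-Y_n(x))\big).$$
We claim that $\sum_nR_n$ has exponent at least $\tau$ at $x$. Let $r=|y-x|\le1$.

If $\tau\le1$, then $M_n=\lambda_n^{\alpha/\tau+o(1)}$. For $0<s<\tau$, (15) gives $|R_n(y)|\le\lambda_n^{-\alpha(1-s/\tau)+o(1)}r^s$. The sum is $O(r^s)$.

If $\tau>1$, then $M_n=\lambda_n^{1-H+o(1)}$ and $|R_n(y)|\le\lambda_n^{-\tau+o(1)}\lambda_nr$. By Leibniz's rule,
$$|\partial^kR_n(y)|\le\lambda_n^{|k|-\tau+o(1)}\qquad\text{when }\lambda_nr\le1.$$
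Fix a noninteger $s\in(1,\tau)$, and let $P_n$ be the Taylor polynomial of $R_n$ at $x$ of degree $\lfloor s\rfloor$. Then $\sum_nP_n$ converges, and
$$|R_n(y)-P_n(y)|\le\lambda_n^{-\tau+o(1)}(\lambda_nr)^s.$$
For $\lambda_nr\le1$ this is Taylor's formula. For $\lambda_nr>1$, bound $R_n$ and $P_n$ separately. Summing over $n$ proves the claim.

The function $T$ has exponent at least $s$ everywhere if $\sum_n\lambda_n^{s-\alpha}|Y_n(x)|<\infty$. Hence $h_X\ge\alpha$ on $I$, and
$$|Y_n(x)|\le\lambda_n^{-H+o(1)}\quad\Longrightarrow\quad h_X(x)\ge\alpha+H.\tag{16}$$
The spectral measure of $K$ is symmetric, so that of the $n$-th term of $X$ gives mass at least $\frac12\lambda_n^{-2\alpha}$ to $\{|\xi|\ge\lambda_n\}$. The index (6), which equals $\tilde h$, is therefore at most $\alpha$. Thus $\tilde h\equiv\alpha$.

**Small values of the envelopes.** Let $A_n=\{x\in I:|Y_n(x)|\le\lambda_n^{-q_n}\}$, so that $p_n\asymp\lambda_n^{-2q_n}$. If $r=|x-y|\ge1/M_n$, the events $\{x\in A_n\}$ and $\{y\in A_n\}$ are independent.

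If $0<r<1/M_n$, the conditional density of $Y_n(y)$ given $Y_n(x)$ is at most $C(M_nr)^{-2\gamma}$. Since $M_n^\gamma=\lambda_n^{\gamma-q_n}$ and $q_n\le\gamma$,
$$\mathbb P(y\in A_n\mid x\in A_n)\le\min\big(1,C(\lambda_nr)^{-2\gamma}\big)\le C(\lambda_nr)^{-2q_n}\le Cp_nr^{-2q_n}.$$
Lemma 3 applies with $G_n=I$ and $\kappa_n=2q_n\le d-\eta_n$. So $(A_n)$ is almost surely $(d-2H)$-rich.

Choose $s<\gamma$ with $s(1+H/\gamma)\ge H$. For $x\in A^*$, (15) gives
$$|Y_n(x)|\le\lambda_n^{-q_n}+\lambda_n^{o(1)}(M_n\lambda_n^{-2})^s\le\lambda_n^{-H+o(1)}.$$
By (16), $\Delta\ge H$ on $A^*$. By C(1), $\{\Delta>H\}$ is a countable union of sets of dimension less than $d-2H$. Lemma 2 and C(1) give $\dim\{x\in U:\Delta(x)=H\}=d-2H$. ∎
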